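# Simultaneous Embeddability of Three Partitions and the Undecidability of Euler Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Euler diagram of a set system shows every set as a connected region, such that the combinations of regions occurring in the plane are exactly the combinations of sets occurring among the elements. Such a diagram exists if and only if the set system acquires a planar support when its elements are duplicated often enough. For two partitions with $m$ blocks in total, $2^{O(m^2)}$ copies of each element suffice. We prove that (i) for three partitions no computable number of copies suffices, (ii) the existence of an Euler diagram is undecidable, even if every element lies in at most three sets and the regions must be disks in general position, and (iii) a single algorithm that tests the embeddability of three partitions in polynomial time for every fixed $m$ exists if and only if propositional logic has a p-optimal proof system. The number three is best possible in (i) and (ii).

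## 1 Introduction

Several clusterings of the same data can be compared in one picture by drawing each cluster as a region. The picture is faithful if every cluster is connected and every visible overlap stands for objects that exist. Which set systems have such a picture is the basic question in the drawing of Euler diagrams and hypergraphs.

Athenstädt, Hartmann, and Nöllenburg [1] studied this question for two partitions. They showed that a faithful (*strong*) embedding exists exactly if the blocks have a planar support, and that this property is NP-complete. They left the case of more than two partitions open.

In this application the number $m$ of clusters is small and the number of objects is large. Most objects then have many *twins*, i.e., objects in exactly the same clusters. Twins are useful because they allow an overlap to be shown in several places. Van Bevern et al. [3] proved that for some function $\psi$, more than $\psi(m)$ mutual twins are never needed for a planar support. Their proof is non-constructive, and they left open the problem of finding an explicit bound. Such a bound would give a fixed-parameter algorithm for planar supports and a decision procedure for Euler diagrams.

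We show that the answer changes between two and three partitions. For two partitions, and whenever each element lies in at most two sets, there is an exponential bound and the existence of an Euler diagram is decidable (Theorem 1). Three partitions can simulate a Turing machine with polynomial overhead (Theorem 2). Hence the existence of an Euler diagram is undecidable (Corollary 1), and $\psi$ has no computable upper bound (Corollary 2). Finally, for every fixed $m$ some polynomial-time algorithm decides the existence of a planar support. We prove that one algorithm achieves this for all $m$ if and only if there is a p-optimal proof system (Theorem 3), a long-standing open problem in proof complexity [15].

### 1.1 Related Work

Deciding the existence of a planar support is NP-complete [12, 4], also for two partitions [1] and for linear 3-uniform hypergraphs [20]. Planar supports correspond to subdivision drawings [13]. An explicit bound on the number of twins is known if the support must also have bounded outerplanarity [3]. Two partitions together with an underlying graph are treated in [2]. Representability by pseudo-disks, where empty overlaps are permitted, is NP-complete [8].

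Many methods generate Euler diagrams under well-formedness conditions [7, 10, 19]. If each combination of sets may occupy only one face, the size of the diagram is bounded by the input. Our result concerns diagrams without this condition. When only the pairwise relations between regions are prescribed, Schaefer and Štefankovič [18] showed that existence is decidable, as a consequence of the decidability of string graphs [17, 18]. We use their redrawing argument in Section 2.

The closest precursor of our lower bound is the work of Kontchakov, Nenov, Pratt-Hartmann, and Zakharyaschev [14]. They proved that satisfiability in the plane is undecidable for formulas that speak about the connectedness of arbitrary Boolean combinations of regions. The ideas of forcing long chains of components through connectedness, and of forcing separation through non-planar graphs, appear there. Their setting puts no limit on how the connected sets overlap. We have only three families of disjoint disks, which calls for a different construction.

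From [1] we take the idea of combining a rigid grid with paths that exclude each other inside its cells. Our intermediate puzzle is a periodic variant of planar satisfiability [16] and of constraint logic [11]. The connection between parameterized halting and proof systems is due to Chen and Flum [5, 6].

### 1.2 Preliminaries

Let $H=(U,\mathcal S)$ be a hypergraph with $n$ elements and $m$ non-empty hyperedges. The *zone* of an element is the set of hyperedges containing it, and its *degree* is the size of its zone. Elements with the same zone are *twins*. The hypergraph $H^s$ arises by replacing every element with $s$ twins. We call $H$ *3-layered* if $\mathcal S$ is divided into three *layers*, each consisting of pairwise disjoint sets.

A *support* of $H$ is a graph on $U$ in which every hyperedge induces a connected subgraph. Adding a twin preserves the existence of a planar support, since the twin can be attached as a leaf. Partitions $\mathcal P_1,\dots,\mathcal P_k$ of $U$ are *strongly embeddable* if the hypergraph of all their blocks has a planar support. For $k=2$ this agrees with the original definition [1, Theorem 2].

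A *region* is the closure of a bounded, connected, open polygonal set. The boundaries of finitely many regions cut the plane into *faces*. The zone of a face is the set of regions containing it.

**Definition 1 (Euler Diagram).** An *Euler diagram* of $H$ assigns a region to each hyperedge, such that the non-empty zones of the faces are exactly the non-empty zones of the elements. It is *simple* if all regions are disks and boundaries meet only in crossing points of exactly two boundaries.

**Lemma 1.** *If $H$ has an Euler diagram with at most $s$ faces, then $H^s$ has a planar support. If some $H^s$ has a planar support, then $H$ has an Euler diagram.*

*Proof.* For the first claim, take the dual graph of the diagram, delete the faces with empty zone, and add the missing elements as leaves or isolated vertices. For the second, thicken each vertex of the support together with half of each incident edge, and take the union of these sets over each hyperedge, as in [13]. ∎

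## 2 The Case of Two Partitions

**Theorem 1.** *Let $H$ have maximum degree at most two. If $H$ has a planar support, then it still has one after every class of twins is cut down to $2^{O(m^2)}$ elements. It is decidable whether $H$ has an Euler diagram, and whether it has a simple one.*

*Proof.* Let $G$ be a planar support, and choose one representative for each of the at most $m^2$ non-empty zones. For each hyperedge $S$ let $T_S$ be a minimal subtree of $G[S]$ containing the representatives in $S$. It has at most $m$ leaves. Mark the representatives and the branch vertices of all trees. The at most $2m^2$ marked vertices cut the trees into $K\le 4m^2$ paths. After a slight perturbation, these paths form a drawing of a multigraph in which the crossings of $T_S$ and $T_{S'}$ occur at distinct unmarked elements of $S\cap S'$.

We now use the redrawing step of [18], which we recall because we need that no pair of edges gains crossings. Suppose that an edge $e$ has at least $2^K$ crossings. By the pigeonhole principle, some segment of $e$ contains a crossing and is crossed an even number of times by every edge. Deform a thin neighborhood of it into a round disk with diameter $e$ and perpendicular chords.

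Along every other edge, group its chords into consecutive pairs. Replace each pair, together with the curve between its two chords, by the image of that curve under inversion in the circle followed by reflection in $e$. Reroute $e$ along the semicircle with fewer crossings. Every edge keeps only half of its points on the circle. So no pair of edges gains crossings, and the total number decreases.

In the end there are at most $K2^K$ crossings. We place distinct unmarked elements with the right zones on them. A marked vertex that is not a representative and lies on only one tree is contracted into a neighbor. The result is a planar support on at most $2m^2+K2^K$ elements, including all representatives. This proves the first claim, and by Lemma 1 the existence of an Euler diagram is decidable.

For simple diagrams, consider a hyperedge $S$ with no element of degree one. No boundary can pass through the interior of its region, since this would create a zone $\{S\}$ or a zone of size three. Hence $S$ must be contained in a hyperedge that has an element of degree one. In that case we can remove $S$ and insert it later as a tiny disk. Once every hyperedge has an element of degree one, a simple diagram exists exactly if the intersection graph is a string graph. This is decidable [17, 18]. ∎

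In particular, strong embeddability of two partitions is fixed-parameter tractable in the number of blocks.

## 3 Undecidability for Three Partitions

In this section we prove our main result. All Turing machines are nondeterministic and start on the empty input.

**Theorem 2.** *From a Turing machine $M$ one can compute a number $c$ and a finite set $\mathcal H$ of twin-free 3-layered hypergraphs with the following properties.*

*(a) If $M$ accepts within $t\ge1$ steps, then some $H\in\mathcal H$ has a simple Euler diagram with at most $ct^4$ faces.*

*(b) If $H^s$ has a planar support for some $H\in\mathcal H$ and some $s$, then $M$ accepts.*

By Lemma 1, a test for Euler diagrams applied to all members of $\mathcal H$ would decide whether $M$ accepts. This gives the following.

**Corollary 1.** *It is undecidable whether a hypergraph of maximum degree three has an Euler diagram. The same holds for simple Euler diagrams and for every class of diagrams between these two.*

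The idea of the proof is to use two layers as coordinates for the third. The list of zones then confines a region to a corridor. Being connected, the region must leave the corridor, and it may do so only where it is covered by a second region, which is thereby placed in a corridor of its own. Planarity forces this cascade to form a piece of a lattice, and the lattice carries the computation. The main difficulty is to join the many corridors of one set into a single disk without crossing any set of the same layer.

### 3.1 A Puzzle on the Hexagonal Lattice

We draw the hexagonal lattice with vertices $A(i,j)=(2i,j)$ and $B(i,j)=(2i+1,j)$ for $i,j\in\mathbb Z$. It has *inner* edges $A(i,j)B(i,j)$, edges $B(i,j)A(i+1,j)$ leading east, and edges $B(i,j)A(i,j+1)$ leading north. The lines $y=j$ are the *seams*. Each hexagon has a *lower side* $b_1b_2b_3$ and an *upper side* $t_1t_2t_3$, see Fig. 1.

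```
t1 ----- t2 ----- t3
|  \   /    \   /  |
|    X        X    |
|  /   \    /   \  |
b1 ----- b2 ----- b3
```
*Fig. 1. A hexagon, drawn upright. The two crosses indicate its left and right slot.*

Fix an even period $r\ge10$. The *border lines* are $x=2i+\frac32$ and $y=j+\frac12$ for $i,j\equiv0 \pmod r$. A hexagon that meets one of them is a *border hexagon*. The $(p,q)$-*window* is the rectangle bounded by border lines that contains the vertices with $1\le i\le pr$ and $1\le j\le qr$. A hexagon is *complete* if it lies in the window.

A *puzzle* consists of the following data, periodic in $i$ and $j$ with period $r$. Some horizontal edges are *switches*, which can be turned toward either of their two hexagons. Each hexagon has a left and a right *slot*. A switch *claims* slots of a hexagon only when it is turned toward it. Each side of each hexagon has one of four forms.

1. It has no switch and claims nothing.
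2. It has one switch. The puzzle specifies whether this switch claims the left slot, both slots, or one slot of its choice.
3. It has two switches. The left one claims the left slot and the right one the right slot.
4. It has no switch and always claims one slot of its choice.

No switch crosses a border line or lies on two border hexagons. Border hexagons have no side of form 4. A border hexagon with a switch meets only one border line and has at most one switch on either side of that line. Some border hexagons are *probes*. A probe has a single switch, which claims both slots.

A *solution* on a window turns the switches in the window and makes the choices, such that no slot of a complete hexagon is claimed from both sides and no switch is turned toward an incomplete probe.

**Lemma 2.** *From $M$ one can compute a puzzle and a number $c_0$ with the following properties. If $M$ accepts within $t$ steps, there is a solution on a $(p,q)$-window with $2\le p,q\le t+c_0$. If there is a solution on any window, then $M$ accepts.*

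*Proof.* The standard encoding of computations by Wang tiles [9] gives a tile set and a prescribed color for each side of a rectangle, such that both statements hold for tilings of $p\times q$ rectangles.

We express tilings by a formula that is repeated in every unit square. It has a variable $x_\tau$ for each tile $\tau$ and the clause $\bigvee_\tau x_\tau$. For every mismatching pair of tiles in adjacent squares there is a clause $\neg x_\tau\vee\neg x'_{\tau'}$. It is drawn on the common side and is ignored if one of the squares is missing. For every side $d$ and every tile $\tau$ that lacks the prescribed color on $d$, there is a clause $\neg x_\tau\vee z_{\tau,d}$. The constant $z_{\tau,d}$ is drawn on side $d$, next to its clause, and is true exactly if the neighboring square exists. A rectangle can be tiled if and only if its formula is satisfiable.

Inside the square we apply three standard transformations. We remove crossings with Lichtenstein's gadget [16]. We split long clauses, so that all clauses have two or three literals. We replace each variable by a cycle of implications, so that each variable occurs twice with one sign and once with the other. We call the latter occurrence *odd*.

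The hexagons, with adjacency across horizontal edges, form a square grid. For large $r$ we embed a subdivision of the plane incidence graph periodically into this grid. The clauses and constants on the sides of the squares go to border hexagons, and nothing else does. By turning the three edges around each variable, we put its odd edge alone on one side of its hexagon. The edges used become switches, the constants become probes, and subdivision vertices are treated as clauses.

Sides with two switches have form 3. Opposite such a side, the odd switch of a variable claims both slots, the third switch of a clause claims one slot of its choice, and a clause without a third switch has form 4. In a clause with one switch on each side, both claim the left slot.

Thus a clause forbids exactly that all its switches point toward it. A variable forbids exactly that switches of both signs point toward it. In a solution, every clause that is not ignored therefore starts a directed path to a variable or to a complete probe, and these paths select consistent true literals. Conversely, a satisfying assignment gives a solution if we direct the paths of true literals away from their clauses and all other paths toward them. ∎

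### 3.2 The Network and Its Unfoldings

We translate the puzzle into a periodic directed graph, the *network*. Its nodes are AND nodes or OR nodes.

- Each lattice vertex becomes a small directed cycle of AND nodes, its *roundabout*, with a separate node for every arc attached from outside.
- Each edge that is not a switch becomes two parallel arcs between the roundabouts, one in each direction.
- Each switch $uv$ becomes two OR nodes $o_u,o_v$ on the edge and two AND nodes $a^+,a^-$ just above and below it. The roundabout of $u$ has an arc to $o_u$, and that of $v$ has an arc to $o_v$. Both $o_u$ and $o_v$ have arcs to $a^+$ and $a^-$. Both $a^+$ and $a^-$ have arcs to both roundabouts.
- A claim of the left or right slot by a lower side becomes a *chord*, an arc through the hexagon to the roundabout of $t_1$ or $t_3$, respectively. Chords of the upper side lead to $b_1$ or $b_3$. If a switch claims one fixed slot, its chord starts at the node $a^\pm$ in that hexagon. Otherwise the two chords start at a new *gate* node, which is an AND node if both slots are claimed and an OR node if there is a choice. The gate receives an arc from $a^\pm$, or in form 4 from the roundabout of the middle vertex of the side.

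We draw all nodes close to the seams. The only crossings are between two chords for the same slot, one directed upward and one downward. At each node the incoming arcs are consecutive in the cyclic order. Each arc crosses the border lines at most once. An arc that crosses a border line in direction $d\in\{\mathrm W,\mathrm N,\mathrm E,\mathrm S\}$ is a *$d$-arc*, unless it is a chord of a probe.

**Definition 2 (Unfolding).** An *unfolding* is a finite planar graph consisting of a 4-cycle of *sinks* $\omega_{\mathrm W},\omega_{\mathrm N},\omega_{\mathrm E},\omega_{\mathrm S}$ and of vertices labeled with nodes of the network modulo the period. At least one label belongs to a roundabout. A vertex with label $X$ *serves* an arc $XY$ if it has a neighbor with label $Y$, or if $XY$ is a $d$-arc and the vertex is adjacent to $\omega_d$. It must serve all arcs leaving $X$ if $X$ is an AND node, and at least one if $X$ is an OR node.

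An unfolding only has to provide certain neighbors. The next lemma shows that planarity nevertheless makes it rigid.

**Lemma 3.** *If an unfolding exists, then the puzzle has a solution on some window.*

*Proof.* Fix an embedding, and keep only the sink cycle and the edges that serve arcs. For each lattice vertex $v$ modulo the period, contract every component of the vertices labeled by its roundabout to a *blob* of *phase* $v$. Since the roundabout is a directed cycle, a blob contains all its labels and serves all arcs that leave it. Likewise, contract every component of the vertices labeled by the four nodes of a switch $uv$ to a *hub*. Each hub is adjacent to blobs of both phases $u$ and $v$, and each blob of one of these phases is adjacent to such a hub.

For the moment we ignore gates and chords. We replace each hub by edges that join each neighboring blob to the clockwise next one of the other phase. These edges do not cross, and they connect all neighbors of the hub. Then we remove parallel edges. For each of the three lattice edges at its phase, a blob now has an edge to a blob of the adjacent phase, or a *leg* to the appropriate sink. We call that lattice edge the *type* of the edge or leg.

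*Counting corners.* Let $Q$ be a component of the graph on the blobs. All its legs lie in one face of $Q$, which they cut into *sectors*. The other faces are *inner faces*. A corner between consecutive edges or legs at a blob is a *fold* if they have the same type. Give weight 3 to folds and weight 1 to all other corners. Let $w(f)$ be the total weight in an inner face or sector $f$, and let $k(x)$ be the number of corners at a blob $x$ that are not folds. If $Q$ has legs, Euler's formula gives

$$\sum_{\text{blobs }x}\bigl(6-2k(x)\bigr)+\sum_{\text{inner faces }f}\bigl(6-w(f)\bigr)+\sum_{\text{sectors }f}\bigl(3-w(f)\bigr)=6, \tag{1}$$

because every corner contributes $-3$ in total. Without legs the right side is 12.

All three types occur at each blob, so $k(x)\ge3$. An inner face has even length at least four. A closed walk of length four in the lattice modulo the period backtracks at least twice, so such a face has $w(f)\ge8$. Hence no term of the first two sums is positive, and $Q$ has legs.

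Legs to $\omega_{\mathrm W}$ and $\omega_{\mathrm S}$ start at phases $A(i,j)$, and the other legs start at phases $B(i,j)$. A sector between legs to the same sink therefore has an odd number of corners. It has at least three, as there are no parallel legs, and so it contributes at most 0. A sector between W and S, or between N and E, contributes at most 2. Any other sector has at least two corners and contributes at most 1. The legs to one sink are consecutive around $Q$, because the other three sinks are connected. So the last sum is at most $2+2+1+1=6$, and it is at most 4 unless all four sinks have legs.

By (1), all these estimates are tight. There are no folds, so every blob has exactly one edge or leg of each type. Every inner face follows a hexagon of the lattice. A sector contains at most two edges. If it contains two, then its legs go to the same sink and one of the edges is an inner edge. Moreover, $Q$ has legs to all four sinks, and some blob has both a W leg and an S leg.

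*Recovering the window.* The inner edges match the blobs into pairs. In each of the four directions, a pair has either a neighboring pair or a leg. We claim that if it has neighbors in two perpendicular directions, then the two edges leading to them lie on a common inner face.

For N and E, the corner between the two edges is not in a sector, since neither is an inner edge. For E and S, consider the corner between the E edge and the inner edge. If it were in a sector, the legs of that sector would both go to W or both go to S. The first is excluded because the eastern neighbor has a W edge, and the second because our pair has an S edge. So the corner is in a hexagon, which continues with the S edge. The other two cases are symmetric.

Thus steps in perpendicular directions commute, and having a neighbor in one direction is inherited by the neighbors in the perpendicular directions. Start at the pair with a W leg and an S leg. Walking east or north never repeats a pair, so each of these walks ends at a leg, after a multiple of $r$ pairs. We obtain a map from the lattice in some window onto $Q$ that preserves phases, edges, and legs. Complete hexagons correspond to inner faces, and incomplete hexagons correspond to sectors.

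*Reading off a solution.* Every blob has only one edge of each type, so every hub that produced an edge of $Q$ has exactly two neighboring blobs. We restore this hub as a subdivision vertex of the edge. We turn the switch toward the side of a label $a^+$ or $a^-$ that occurs in the hub. Each resulting claim yields a path from the hub, or from the middle blob in form 4, possibly through a gate vertex. The OR gates determine the choices.

Consider such a path for a complete hexagon or a probe. It does not end at a sink. Indeed, its chord can be a $d$-arc only in a complete border hexagon, and then the hub has inner faces on both sides. It does not end in another component $Q'$ either. By the same count, $Q'$ has legs to all four sinks, and two such components cannot lie on the same side of the sink cycle.

So the path ends at a blob of $Q$ that shares a face or sector with its start. The phase of this blob shows that the face or sector is the one belonging to the claimed hexagon. In a complete hexagon, paths for the same slot from both sides would be disjoint and have alternating ends, which is impossible. In an incomplete probe, the sector would contain the switch and both ends of the opposite side, but it has at most two edges. Hence we have a solution. ∎

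### 3.3 Wires

Next we cut the network into pieces and collect the pieces in finitely many periodic curves.

We redraw the network near the seams so that every node is a horizontal segment on its seam, with all its arcs attached from below. At an AND node the incoming arcs lie to the left of the outgoing ones. At an OR node the incoming arc lies between the two outgoing ones. These orders agree with the cyclic orders of the arcs, so no crossings are created.

The seams cut the plane into *bands* and the arcs into *pieces*. Each node is also a piece, and we assign it to the band above. Consecutive pieces thus belong to adjacent bands and meet in a *junction* on the seam. We extend both by a short common segment of the seam, centered at the junction. A node *starts* at the junctions of its incoming arcs and *ends* at those of its outgoing arcs.

A piece is *long* if it joins two different seams, and *short* otherwise. We choose the drawing so that the following conditions hold.

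- Short pieces stay close to their seam.
- Each arc has at most one long piece. An arc with a long piece ends in a roundabout.
- Every crossing is between an upward and a downward long piece.
- Vertical border lines are crossed only by short pieces, and never after the long piece of the arc.

Fix a band and one of its two seams, and consider the pieces of the band that end on this seam. The *depth* of such a piece is the number of other short pieces of the band that enclose it. Long pieces have depth 0. For each depth $k$ we draw a *spine* from left to right. It follows the seam, except that it passes closely around the outside of each short piece of depth $k$.

We attach each such short piece to the spine by prolonging it along the seam, see Fig. 2. A piece of an arc is attached at its end, an AND node on the right, and an OR node on both sides. The final segment of a long piece is already part of the spine of depth 0. The spine and the pieces of depth $k$ together form a *wire*. Note that two crossing pieces belong to different wires of the same band.

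```
        +-------------------------+  spine
        |      +-----------+      |
        |      |   piece   |      |
 -------+   -x-+-x-     -x-+-x----+-------  seam
             start        end
```
*Fig. 2. A short piece attached to its spine. Doors are marked by x.*

We make the drawing rectilinear and scale it, so that wires run along the integer grid and border lines have half-integer coordinates. We may assume that two pieces come within distance 3 of each other only if they cross or are consecutive, and that no wire comes that close to an intersection of border lines.

On the segment of each junction we choose two unit edges as *doors*, one on either side of the junction. By perturbing the drawing before scaling it, we ensure that distinct doors of a period have distinct $x$-coordinates, and that all wires run horizontally wherever their $x$-coordinate is within distance 2 of that of a door. The construction has the following property.

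**(P)** A walk in a wire that begins in a door at the start of a piece must pass a door at its end before it can leave the piece. For an AND node, it must pass a door of every outgoing arc.

### 3.4 From a Solution to a Diagram

*Columns* and *rows* are the vertical and horizontal strips of unit width centered at integer coordinates. The *field* of a band is the union of the rows that meet it, including the rows of both seams. We assign the bands, with their wires, alternately to layers 0 and 1, so that the horizontal border lines run through bands of layer 0.

The *strips* of layer 2 are the columns. The strips of layer $\ell\in\{0,1\}$ are the fields of its bands and the rows outside these fields. A grid point of a wire of layer $\ell$ is then identified by its strips in layers 2 and $1-\ell$. In particular, its two seams are identified by the two neighboring fields.

Let a solution on a $(p,q)$-window with $p,q\ge2$ be given. We build a diagram in four steps.

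*Step 1: Walls.* In each layer take the strips that meet the window. The first and last field of layer 0 protrude from it. Continue the strips side by side around the window, joining the end of each strip to the beginning of its copy one period later, if there is one. Layer 0 returns around the top, and layer 1 around the bottom. Layer 2 first crosses these two returns and then returns far to the left.

All copies of a strip now form a single spiral, which we again call a strip. The strips of a layer fill an annulus, whose complement consists of two *holes*. The three annuli intersect exactly in the window.

The boundaries of the strips of layer $\ell$ form a plane graph $\Sigma_\ell$. Its faces, the strips and holes, are bounded by cycles. We call its edges *walls* and its vertices *posts*. We insert posts so that each side of the window, slightly shortened at both ends, is a wall. These four disjoint walls are the *sinks*, with W and E in $\Sigma_2$, and N and S in $\Sigma_1$. Consecutive sinks are joined by a short *link* across the corner of the window. The graphs $\Sigma_\ell$, with their strips and sinks, do not depend on $p$ and $q$ up to isomorphism.

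*Step 2: Wires.* Start from all roundabouts in the window. Follow all arcs out of AND nodes, and the arcs out of OR nodes that the solution selects, until the window is left. The pieces reached are *active*. No two of them cross, and those leaving the window belong to $d$-arcs. We draw the following.

- All spines of the bands that meet the window. They are continued along the spirals, so that all copies of a spine form one curve.
- All active pieces. Of an OR node we omit the half that is not used. A long piece that leaves the window continues to its spine in the protruding field. A short piece that leaves the window is joined, just outside, to the spine running next to it.
- All pieces in the window that follow a long piece on their arc, whether active or not. They cross nothing.

Inside the row of each seam, we move the horizontal parts of the pieces by a small $\varepsilon$ into their own band. We move the spine of depth $k$ by $(k+2)\varepsilon$ to the opposite side of the seam, except along the final segments of its long pieces.

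The wires of a layer are now pairwise disjoint trees. Indeed, in their new lanes the spines pass by all pieces of their band. A spine of depth $k$ leaves its lane only next to one of its own pieces. There the lanes of depths $0,\dots,k-1$ are vacant, because those spines are passing around the enclosing pieces.

Whenever a drawn wire passes a door in the window at the end of one of its pieces, the next piece is drawn as well. For a spine passing the doors of an inactive long piece, this follows from the third item and the presence of all roundabouts. We give the next piece a short branch to the *door point*, where the first wire crosses the wall.

*Step 3: Markers and connectors.* In each face of each $\Sigma_\ell$ we draw a tree, its *marker*. It passes through all points of the face at which a wire crosses a wall of the remaining layer, except the door points. It touches each wall and post of the face, and each wire of layer $\ell$ in the face, in exactly one point. Otherwise it avoids them and the links. This is possible because the face remains connected when these wires and the links are removed. We also let the marker of a hole of layer 2 cross every wire. In all other respects the curves are in general position.

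We enlarge the posts to small disks. At every contact between two objects of the same layer, we open a gap and bridge it by a tiny *connector*, which we assign to another layer. The four links also count as connectors and belong to layer 0.

*Step 4: Thickening.* Every crossing of a wire and a wall lies on a marker or is a door point. We add a small disk around it to that marker, or to the next wire. Then we thicken all objects by a much smaller amount, keeping the boundaries in general position. The result is a simple Euler diagram with three layers of disjoint disks.

The names of the wires, walls, posts, markers, and connectors depend only on the puzzle. We record the properties of the diagram that we need. An element *belongs to a face* of $\Sigma_\ell$ if it lies in the marker or in one of the wires of that face.

**Definition 3 (Admissibility).** A twin-free hypergraph whose hyperedges carry these names, and which has no element of degree zero, is *admissible* if the following conditions hold.

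**(A1)** The hyperedges of each layer are pairwise disjoint. Each hyperedge contains an element of degree one.

**(A2)** Each connector meets its two ends and no other hyperedge. No wire meets a post. The sinks are pairwise disjoint.

**(A3)** Each wire meets the marker of a hole of layer 2.

**(A4)** Let $u$ lie in a wire $W$ and in a wall $e$, where $e$ does not carry a door at the start of a piece of $W$. Then $u$ belongs to a face $f$ of the third layer. If $f$ is a strip, then one of the following holds for the periodic wire $W$ of Section 3.3.
- The wall $e$ separates two strips, and $W$ crosses it within $f$. If this crossing is a door at the end of a piece of $W$, then $u$ lies in the wire of the next piece.
- The wall $e$ is the sink $d$, and the spine of $W$ or a piece of a $d$-arc in $W$ crosses the corresponding border line within $f$.

**(A5)** For some door at the start of a roundabout node, an element lies in the wall of that door and in both its wires.

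**Lemma 4.** *If the puzzle has a solution on a $(p,q)$-window with $p,q\ge2$, then some admissible hypergraph has a simple Euler diagram with $O((p+q)^4)$ faces. The constant is computable from the puzzle.*

*Proof.* Take one element for each non-empty zone of the diagram above. Conditions (A1)–(A3) and (A5) hold by construction. Inside the window, (A4) holds because we drew only parts of the periodic wires and covered their crossings with walls. Outside the window, a crossing of a wire and a wall lies in two annuli. It therefore lies in a hole of the third layer, whose marker covers it.

The wires and walls have $O((p+q)^2)$ segments and crossings. Each marker can follow a spanning tree of the dual of a triangulation of its domain, so it also needs only $O((p+q)^2)$ segments. The number of faces is at most quadratic in the number of segments. ∎

### 3.5 From a Support to an Unfolding

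**Lemma 5.** *If $H$ is admissible and $H^s$ has a planar support $G$, then an unfolding exists.*

*Proof.* The *parts* of layer $\ell$ are its posts, walls, and faces. Here a face stands for the union of its marker, its wires, and the connectors between them. By (A1) and (A2), the parts are disjoint connected sets in $G$, and the remaining connectors provide internally disjoint paths between all incident parts. So the barycentric subdivision of $\Sigma_\ell$ is a minor of $G$. It is a maximal planar graph, which implies the following.

**(∗)** If a walk avoids these connectors and leads from one part of layer $\ell$ to another, with no part of that layer in between, then the two parts are incident.

By (A2) this applies to all walks inside wires, and such walks meet no posts.

*Following a wire.* A *door vertex* lies in the wall of a door and in both its wires. Let $u$ be a door vertex at the start of a piece $\pi$ of a wire $W$ of layer $\ell$. By (A3) there is a path in $G[W]$ from $u$ to a hole of layer 2. Its *state* at a vertex is the pair of parts met most recently in layers 2 and $1-\ell$. Modulo the period, a pair of strips names a grid point, and a wall together with a strip names a unit edge. The initial state is the door.

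We claim that, until a sink is met, the states trace a walk in the periodic wire $W$. At a vertex outside all walls, (∗) shows that each coordinate stays the same or passes from a wall to an incident strip.

At a vertex in a wall $e$ to which (A4) applies, the other coordinate is a face $f$. By (∗), both $e$ and $f$ are equal or incident to their predecessors. In particular, $f$ is a strip. By (A4), either $e$ is a sink or $(e,f)$ is an edge of $W$ that continues the walk.

It remains to consider a wall $e$ carrying a door at the start of a piece of $W$. The previous state lies on $e$ or in a column next to it. There $W$ runs horizontally and crosses $e$, so the other coordinate is a strip. This coordinate cannot change to a wall at the same vertex, since (A4) for that wall would put the vertex in a face of layer 2. This proves the claim.

The path can reach a hole only after meeting a sink. By (A4), it can meet the sink $d$ while its state is on $\pi$ only if $\pi$ belongs to a $d$-arc. Hence the path has an initial segment that stays on $\pi$ and either ends at such a sink or meets the doors required by (P). We call this segment a *run* for $\pi$. By (A4), the vertices at which it meets these doors are door vertices for the next pieces.

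Starting from (A5), we choose a run for every door vertex obtained in this way. The process ends because $G$ is finite.

*Runs are almost disjoint.* Suppose that two runs share a vertex outside the sinks. If their wires are in the same layer, then the wires are equal. By (∗), the two states at this vertex are equal or incident in both coordinates. If the wires are in different layers, then each state contains the field of the other wire, so both states lie on the seam between the two bands. Their coordinates in layer 2 are again equal or incident.

In both cases the two pieces are within distance 3 modulo the period. Crossing pieces lie in different wires of one layer, so their runs are disjoint. The two pieces are therefore equal or consecutive.

*Contracting.* Concatenating runs along an arc $XY$ gives a walk from a run for $X$ to a run for $Y$ or to a permitted sink. We stop it just before it first meets any run for $Y$ or a sink. Let $V_X$ be the union of all runs for the node $X$ and of all these walks for arcs leaving $X$.

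By the previous paragraph, the sets $V_X$ are pairwise disjoint. They also avoid the sinks and links. Each component of $G[V_X]$ contains a run for $X$, so it serves the required arcs. We contract each component to a vertex with label $X$, contract the sinks and links to a 4-cycle, and delete everything else. The result is an unfolding. ∎

*Proof (of Theorem 2).* Construct the puzzle of Lemma 2 and let $\mathcal H$ be the set of all admissible hypergraphs. A twin-free hypergraph is determined by its set of zones, so $\mathcal H$ is finite and computable. Statement (a) follows from Lemmas 2 and 4. Statement (b) follows from Lemmas 5, 3, and 2. ∎

## 4 Complexity of Deciding Strong Embeddability with Few Blocks

We now pass from layers to partitions. For $H\in\mathcal H$, add to $H^s$ another $s$ elements that lie in no hyperedge. Complete each layer by one block containing all elements that it misses. This gives three partitions $P(H,s)$, whose number of blocks does not depend on $s$.

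In a simple diagram of $H$, the complement of the disks of one layer is connected. So if the diagram has at most $s$ faces, its dual graph extends to a planar support of $P(H,s)$. Conversely, a planar support of $P(H,s)$ contains one of $H^s$. Theorem 2 thus has the following consequence.

**(†)** If $M$ accepts within $t$ steps and $s\ge ct^4$, then some $P(H,s)$ is strongly embeddable. If any $P(H,s)$ is strongly embeddable, then $M$ accepts.

Call $\psi$ a *twin bound* if an instance with $m$ hyperedges that has a planar support keeps this property when every class of twins is cut down to at most $\psi(m)$ elements. A twin bound exists for the class of all hypergraphs [3].

**Corollary 2.** *There is no computable twin bound, even for three partitions.*

*Proof.* By (†), $M$ accepts if and only if one of the finitely many instances $P(H,\psi(m))$ is strongly embeddable, where $m$ is its number of blocks. For computable $\psi$ this could be tested. ∎

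Call an algorithm *slicewise polynomial* if it runs in polynomial time for each fixed value of the parameter, where the degree may depend on that value. The problem $p$-Halt asks, given a machine $M$ and a number $t$ in unary, whether $M$ accepts within $t$ steps. Its parameter is the size of $M$. A propositional proof system is *p-optimal* if the proofs of every other proof system can be translated into it in polynomial time. Chen and Flum [6] proved that such a system exists if and only if $p$-Halt has a slicewise polynomial algorithm.

**Theorem 3.** *The following statements are equivalent, where the parameter is the number $m$ of hyperedges or blocks.*

1. *The existence of a planar support has a slicewise polynomial algorithm.*
2. *Strong embeddability of three partitions has a slicewise polynomial algorithm.*
3. *There is a p-optimal propositional proof system.*

*Moreover, if strong embeddability of three partitions is decidable in time $f(m)\,n^{O(1)}$ for a computable $f$, then $\mathrm{NTIME}(h^{O(1)})=\mathrm{DTIME}(h^{O(1)})$ for some increasing time-constructible function $h$.*

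*Proof.* Clearly 1 implies 2. Assume 2, and let $(M,t)$ be an instance of $p$-Halt. We test $P(H,ct^4)$ for all $H\in\mathcal H$. If all answers are negative, then $M$ does not accept within $t$ steps, by (†). Otherwise $M$ accepts at some time. We then find its shortest accepting computation by exhaustive search, in time depending only on $M$, and compare its length with $t$. This algorithm is slicewise polynomial, so 3 holds.

Assume 3. Describe the input hypergraph by the vector $x$ that counts the elements of each zone. Let $x\wedge s$ be this vector with all entries capped at $s$. For $s=1,2,\dots$ we proceed as follows.

First we test by brute force whether $x\wedge s$ has a planar support, and accept if it does. Otherwise we construct a machine that guesses a vector $x'$ with $x'\wedge s=x\wedge s$ and a planar support for $x'$. If $x$ has a planar support, this machine accepts within a number $t$ of steps that we can compute and that is polynomial in $n$ for fixed $m$ and $s$. We run the algorithm for $p$-Halt on the machine and $t$, and reject if the answer is negative.

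All answers are correct. The procedure stops in round $\psi(m)$ at the latest, since in that round either $x\wedge s$ has a planar support or the machine never accepts. For fixed $m$ only finitely many machines occur, so the running time is polynomial. This proves 1.

The last claim follows by the padding argument of [5]. By (†), the assumed algorithm distinguishes machines that accept within $t$ steps from machines that never accept, in time $g(|M|)\,t^{O(1)}$ for an increasing computable $g$. Choose an increasing time-constructible $h$ with $h(k)\ge g(2^k)$. Let $L\in\mathrm{NTIME}(h^{O(1)})$. For a word $y$, let $M_y$ write $y$ and then run a machine for $L$. For long $y$ we have $|M_y|\le2^{|y|}$, and $M_y$ accepts either within $h(|y|)^{O(1)}$ steps or never. Hence $L\in\mathrm{DTIME}(h^{O(1)})$. ∎

## 5 Extensions and Conclusion

The existence of an Euler diagram is decidable when each element lies in at most two sets, and undecidable when it may lie in three. Likewise, the number of twins needed for a strong embedding is at most exponential in $m^2$ for two partitions and has no computable bound for three. The lower bounds extend to every $k\ge3$ by adding partitions with a single block. In particular, a diagram generator that keeps all sets connected, shows exactly the given zones, and always terminates must fail on some drawable inputs.

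We have generalized strong embeddability through planar supports. Athenstädt et al. [1] also suggest requiring only that the drawing be strong for each pair of partitions. Our condition (A4) constrains every point at which a wire meets a wall, so our proof does not cover that variant. It is open whether it has a computable twin bound.

Our diagrams also use long spirals that cross each other many times. Bounding the number of crossings per pair of boundaries makes the search for a simple diagram finite. It would be interesting to find weaker restrictions on the shape of the regions that restore decidability and still admit the drawings needed in practice.

## References

1. J. C. Athenstädt, T. Hartmann, M. Nöllenburg. Simultaneous embeddability of two partitions. *Graph Drawing* 2014. arXiv:1408.6019.
2. J. C. Athenstädt, S. Cornelsen. C-planarity of overlapping clusterings including unions of two partitions. arXiv:1609.04606.
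3. R. van Bevern, I. Kanj, C. Komusiewicz, R. Niedermeier, M. Sorge. The role of twins in computing planar supports of hypergraphs. arXiv:1511.09389. Extended abstract in *Graph Drawing* 2016.
4. K. Buchin, M. van Kreveld, H. Meijer, B. Speckmann, K. Verbeek. On planar supports for hypergraphs. *J. Graph Algorithms Appl.* 15, 2011.
5. Y. Chen, J. Flum. A logic for PTIME and a parameterized halting problem. *LICS* 2009.
6. Y. Chen, J. Flum. From almost optimal algorithms to logics for complexity classes via listings and a halting problem. *J. ACM* 59, 2012.
7. S. Chow. *Generating and Drawing Area-Proportional Euler and Venn Diagrams.* PhD thesis, University of Victoria, 2007.
8. G. Damásdi, B. Keszegh, D. Pálvölgyi, K. Singh. The complexity of recognizing $ABAB$-free hypergraphs. arXiv:2409.01680.
9. P. van Emde Boas. The convenience of tilings. In *Complexity, Logic, and Recursion Theory*, Marcel Dekker, 1997.
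10. J. Flower, A. Fish, J. Howse. Euler diagram generation. *J. Visual Languages and Computing* 19, 2008.
11. R. A. Hearn, E. D. Demaine. *Games, Puzzles, and Computation.* A K Peters, 2009.
12. D. S. Johnson, H. O. Pollak. Hypergraph planarity and the complexity of drawing Venn diagrams. *J. Graph Theory* 11, 1987.
13. M. Kaufmann, M. van Kreveld, B. Speckmann. Subdivision drawings of hypergraphs. *Graph Drawing* 2008.
14. R. Kontchakov, Y. Nenov, I. Pratt-Hartmann, M. Zakharyaschev. Topological logics with connectedness over Euclidean spaces. *ACM Trans. Comput. Logic* 14, 2013. arXiv:1110.4034.
15. J. Krajíček, P. Pudlák. Propositional proof systems, the consistency of first order theories and the complexity of computations. *J. Symbolic Logic* 54, 1989.
16. D. Lichtenstein. Planar formulae and their uses. *SIAM J. Comput.* 11, 1982.
17. J. Pach, G. Tóth. Recognizing string graphs is decidable. *Discrete Comput. Geom.* 28, 2002.
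18. M. Schaefer, D. Štefankovič. Decidability of string graphs. *J. Comput. Syst. Sci.* 68, 2004.
19. G. Stapleton, J. Howse, P. Rodgers. A graph theoretic approach to general Euler diagram drawing. *Theoret. Comput. Sci.* 411, 2010.
20. Planar support recognition is NP-complete for linear 3-uniform hypergraphs. Preprint, arXiv:2612.15782, 2026.
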